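\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ndef}{Definition}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\pc{\mathtt{P_c}}
\def\pcp{\mathtt{P}'_{\mathtt{c}}}
\def\sinr{\mathtt{SINR}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bT{\mathbf{T}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\begin{document}

\title{Downlink MIMO HetNets: Necessary and Sufficient Ordering Conditions and Exact Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when one multi-antenna configuration of a Poisson heterogeneous cellular network (HetNet) provides better downlink coverage than another. Dhillon, Kountouris and Andrews gave a sufficient condition: more beamforming gain and fewer served users in every tier. In their model, we prove that coverage is ordered for all densities, powers and target signal-to-interference ratios (SIRs) if and only if two explicit inequalities hold. The criterion covers open and closed access, under both max-SIR and average-power association, and gives the exact number of antennas needed to pay for additional users. The other contributions are: (i) an ordering theorem for true zero-forcing beams, free of the usual Gamma approximation, (ii) the exact max-SIR coverage probability at every target, along with optimal upper and lower bounds in terms of the known union bound, and (iii) a proof that splitting multi-antenna base stations into single-antenna ones increases the area spectral efficiency (ASE) for every number of served users and every target.
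\end{abstract}

\section{Introduction}
A base station (BS) with $M$ antennas can use them to strengthen one link or to serve several users at once. If it serves $\Psi$ users by zero-forcing (ZF), each user retains $\Delta=M-\Psi+1$ degrees of freedom, and the rest of the network receives $\Psi$ interfering streams. Single user beamforming (SU-BF, $\Psi=1$), space division multiple access (SDMA, $\Psi>1$) and single-input single-output transmission (SISO, $M=1$) are all of this form. An operator who adds antennas usually does so to serve more users, so the signal and the interference grow together. The natural question is whether such an upgrade preserves coverage at every target SIR. In this paper, we answer this question for $K$-tier HetNets whose BSs form Poisson point processes (PPPs).

\subsection{Related Work}
The closest work is that of Dhillon, Kountouris and Andrews~\cite{DKA}, whose model we adopt. They show that coverage improves, for arbitrary BS locations, if in every tier $\Delta_k$ increases and $\Psi_k$ decreases. This does not compare configurations in which both parameters grow. For Poisson networks with max-SIR association they derive a union bound on coverage, which diverges as the target tends to zero. Using that bound as an approximation, they compare the ASEs of SISO and full SDMA ($\Psi=M$).

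Exact expressions were later obtained for association by average received power~\cite{Gupta,Li,Yu}. In particular, Li, Zhang, Andrews and Letaief~\cite{Li} order tiers that serve equally many users, and compare general configurations in the limit of large targets. For multi-stream HetNets with max-SIR association, bounds and approximations are given in~\cite{Khosh}. Convex and Laplace transform orders have been applied to interference and SIR in~\cite{BY,LT,MS,NK}. To our knowledge, no necessary and sufficient condition for ordering at all targets has been given. It is also standard to treat the beams of an interfering BS as orthogonal~\cite{DKA,Li}, although ZF beams are not.

We use several ideas from the analysis of SISO networks. The reduction to a marked PPP on the half-line is taken from B{\l}aszczyszyn and Keeler~\cite{BK}, who allow random targets and express coverage through factorial moment measures. Madhusudhanan \emph{et al.}~\cite{Mad} obtain max-SIR coverage by transform inversion. Our exact formula follows the same route, using Darling's calculation for the ratio of a sum to its largest term~\cite{Darling}.

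\subsection{Contributions and Outcomes}
\subsubsection*{Necessary and sufficient ordering conditions}
Let $\alpha$ be the path loss exponent and put $a(n)=\Gamma(n+2/\alpha)/\Gamma(n)$. For a single multi-antenna tier, our main result states that $(\Delta,\Psi)$ is at least as good as $(\Delta',\Psi')$ at every target if and only if
\begin{align}
\Delta\ge\Delta'\qquad\text{and}\qquad \frac{a(\Delta)}{a(\Psi)}\ge\frac{a(\Delta')}{a(\Psi')}.
\end{align}
Theorem~\ref{thm:main} gives the criterion for $K$ tiers. It rests on a comparison theorem for arbitrary channel gains (Theorem~\ref{thm:comp}), in which a convexity property of the gains raised to the power $2/\alpha$ yields first order dominance of the SIR. We also show that for arbitrary stationary BS locations the condition of~\cite{DKA} is necessary (Proposition~\ref{prop:stat}). The ordering problem is thus settled for both location models considered in~\cite{DKA}.

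\subsubsection*{Ordering for true ZF beams}
Without the orthogonality approximation, adding antennas also changes the interference, and the multi-tier ordering of~\cite{DKA} can fail. We prove that it holds in Poisson networks whose tiers have a common value of $\Delta$ (Theorem~\ref{thm:zf}). For true ZF beams we obtain only this sufficient condition.

\subsubsection*{Exact coverage, optimal bounds and ASE}
In Section~\ref{sec:cov}, we replace the union bound $U$ of~\cite{DKA} by an exact expression. We then find the best possible upper and lower bounds on coverage for a given $U$. The upper bound leads to a proof, for all $M$, $\Psi$ and targets, that spreading the antennas over single-antenna BSs increases the ASE.

\section{System Model}

\begin{table}[t]
\centering
\caption{Notation Summary}
\begin{tabular}{|c|l|}
\hline
\textbf{Notation} & \textbf{Description}\\ \hline
$\K$; $\B$ & Set of all tiers; set of open access tiers\\ \hline
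$\lambda_k$; $P_k$; $\beta_k$ & Density; power per user; target of tier $k$\\ \hline
$M_k$; $\Psi_k$; $\Delta_k$ & Antennas; users per resource block; $M_k-\Psi_k+1$\\ \hline
$\delta$; $w_k$; $N$ & $2/\alpha$; $\pi\lambda_kP_k^\delta$; noise power\\ \hline
$h_k,g_k$; $H_k,G_k$ & Serving and interfering gains; $h_k^\delta,g_k^\delta$\\ \hline
$\xi_n$; $a(n)$ & A $\Gamma(n,1)$ random variable; $\E\xi_n^\delta=\Gamma(n+\delta)/\Gamma(n)$\\ \hline
$\pc$; $U$; $\eta$ & Coverage probability; its union bound; ASE\\ \hline
\end{tabular}
\end{table}

\subsection{System Setup and Cell Association}
The BSs of tier $k\in\K=\{1,\dots,K\}$ form a homogeneous PPP $\Phi_k$ of density $\lambda_k$ in $\R^2$, independently across tiers. They transmit with power $P_k$ per user and have target $\beta_k$. The typical user is at the origin and may connect to the tiers in a nonempty set $\B\subseteq\K$. We set $\beta_k=\infty$ for $k\notin\B$. The path loss exponent is $\alpha>2$, and we write $\delta=2/\alpha$ and $w_k=\pi\lambda_kP_k^\delta$.

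A BS at $x$ has gain $h_x$ if it serves the typical user and gain $g_x$ if it interferes. The pairs $(h_x,g_x)$ are independent across BSs and independent of the locations. In tier $k$ they are distributed as a pair $(h_k,g_k)$ of strictly positive, possibly dependent, random variables with finite means. We write $H_k=h_k^\delta$ and $G_k=g_k^\delta$. For $x\in\Phi_k$,
\begin{align}
\sinr(x)=\frac{P_kh_x\|x\|^{-\alpha}}{N+\sum_{j\in\K}\sum_{y\in\Phi_j\setminus\{x\}}P_jg_y\|y\|^{-\alpha}}.
\end{align}
As in~\cite{DKA}, the noise power is $N=0$ unless stated otherwise.

\begin{ndef}[Coverage probability]
Under \emph{max-SIR association}, $\pc$ is the probability that $\sinr(x)>\beta_k$ for some $k\in\B$ and $x\in\Phi_k$. Under \emph{average-power association} with weights $b_k>0$, $\pc$ is the probability that the open access BS maximizing $b_k\|x\|^{-\alpha}$ exceeds its target.
\end{ndef}

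The first rule is that of~\cite{DKA}, and the second is that of~\cite{Gupta,Li}. When two networks are compared, they differ only in their gains, and quantities of the second network carry a prime.

\subsection{Channel Model}
Several results below hold for arbitrary gains. The others concern the following two models, in which a tier $k$ BS has $M_k$ antennas and serves $\Psi_k\le M_k$ users, and $\Delta_k=M_k-\Psi_k+1$. We drop the tier index when it is clear.
\begin{itemize}
\item \emph{Gamma model.} Here $h\sim\Gamma(\Delta,1)$ and $g\sim\Gamma(\Psi,1)$. They are independent if $M>1$, and $h=g$ for SISO. This is the model of~\cite[Secs.~II and~V]{DKA}.
\item \emph{Exact ZF model.} The channel $\bv_0$ of the typical user and the channels $\bv_1,\dots,\bv_\Psi$ of the scheduled users are i.i.d.\ $\mathcal{CN}(0,\mathbf I_M)$. For $1\le i\le\Psi$, the beam $\bw_i$ is a unit vector in $\spn(\bv_1,\dots,\bv_\Psi)$ orthogonal to the channels of the other scheduled users. When the typical user is served, it takes the place of user $1$. Thus
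\begin{align}
h=\dist\big(\bv_0,\spn(\bv_2,\dots,\bv_\Psi)\big)^2,\qquad g=\sum_{i=1}^\Psi|\bw_i^*\bv_0|^2 .
\end{align}
Again $h\sim\Gamma(\Delta,1)$, but $g$ is now a sum of $\Psi$ dependent unit exponentials.
\end{itemize}
We write $\xi_n$ for a $\Gamma(n,1)$ variable. Its moment $a(n)=\E\xi_n^\delta$ satisfies $a(n+1)=(1+\delta/n)a(n)$. For $n\ge n'$, the beta-gamma identity lets us realize $\xi_{n'}$ as the product of $\xi_n$ and an independent $\mathrm{Beta}(n',n-n')$ variable, which equals $1$ if $n=n'$. In this coupling,
\begin{align}
\E[\xi_{n'}^\delta\mid\xi_n]=\frac{a(n')}{a(n)}\,\xi_n^\delta. \label{eq:bg}
\end{align}

\section{Ordering Results for Coverage and Rate}
We first study very high and very low targets, which yields two necessary conditions for ordering. We then prove a comparison theorem, from which it follows that these two conditions are sufficient at every target.

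\begin{ndef}[Increasing convex and concave orders]
We write $X\le_{\rm icx}Y$ if $\E\phi(X)\le\E\phi(Y)$ for all nondecreasing convex $\phi$, and $X\le_{\rm icv}Y$ if the same holds for all nondecreasing concave $\phi$.
\end{ndef}

\subsection{Coverage at High and Low Targets}
The following is a form of propagation invariance~\cite{BK}.

\begin{lemma}[Equivalent representation]\label{lem:rep}
Assign to each BS $x\in\Phi_k$ the pair $r=(P_kg_x\|x\|^{-\alpha})^{-\delta}$, $u=(h_x/(\beta_kg_x))^\delta$. These pairs form a PPP on $(0,\infty)\times[0,\infty)$ with intensity $\dd r\,\mu(\dd u)$, where
\begin{align}
\int\phi\,\dd\mu=\sum_{k\in\K}w_k\,\E\big[G_k\,\phi(\beta_k^{-\delta}H_k/G_k)\big]. \label{eq:mu}
\end{align}
The BS with pair $(r_i,u_i)$ exceeds its target if and only if
\begin{align}
(u_i/r_i)^{1/\delta}>N+\sum_{j\ne i}r_j^{-1/\delta}. \label{eq:cov}
\end{align}
\end{lemma}
\begin{proof}
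The condition $r\le t$ says that $x$ lies in a disk of area $\pi t(P_kg_x)^\delta$. The mapping theorem for PPPs then gives \eqref{eq:mu}, and \eqref{eq:cov} restates $\sinr(x)>\beta_k$.
\end{proof}

For a finite measure $\mu$ with finite first moment, let $p(\mu,N)$ be the probability that \eqref{eq:cov} holds for some $i$. Rescaling $r$ shows that $p(\mu,0)$ is unchanged when $\mu$ is multiplied by a positive constant.

For a unit rate PPP $r_1<r_2<\cdots$ on $(0,\infty)$, put $I_0=\sum_ir_i^{-1/\delta}$. It is well known that $\E e^{-sI_0}=\exp(-\Gamma(1-\delta)s^\delta)$. Integrating against $s^{n\delta-1}/\Gamma(n\delta)$ gives
\begin{align}
\E I_0^{-n\delta}=\frac{n!}{\Gamma(1+n\delta)\Gamma(1-\delta)^n},\qquad\text{so that}\qquad \E I_0^{-\delta}=\sinc\delta=\frac{\sin\pi\delta}{\pi\delta}. \label{eq:mom}
\end{align}
The total interference $I=\sum_j\sum_{y\in\Phi_j}P_jg_y\|y\|^{-\alpha}$ is distributed as $(\sum_jw_j\E G_j)^{1/\delta}I_0$. By the Mecke formula, when $N=0$ the mean number of BSs exceeding their targets is $\E I^{-\delta}\int u\,\dd\mu$, that is,
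\begin{align}
U=\bar u\,\sinc\delta,\qquad \bar u=\frac{\sum_{k\in\B}w_k\beta_k^{-\delta}\,\E H_k}{\sum_{j\in\K}w_j\,\E G_j}. \label{eq:U}
\end{align}
The inequality $\pc\le U$ is the union bound of~\cite[Theorem~3]{DKA}, written in closed form.

\begin{lemma}[High targets]\label{lem:high}
Let $N=0$, and let $\pc(\tau)$ be the coverage probability with targets $\tau\beta_k$. Under either association rule, $\tau^\delta\pc(\tau)\to U$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
Under average-power association, an additional tier $k$ BS at $x$ is selected when $\|x\|<\rho_k$, where $\rho_k=\min_{j\in\B}\min_{y\in\Phi_j}(b_k/b_j)^{1/\alpha}\|y\|$. For every $N\ge0$, the Mecke formula gives
\begin{align}
\pc&=\sum_{k\in\B}\lambda_k\int_{\R^2}\P\big(\|x\|<\rho_k,\ P_kh_k\|x\|^{-\alpha}>\beta_k(N+I)\big)\,\dd x \label{eq:avg1}\\
&=\sum_{k\in\B}\pi\lambda_k\,\E\min\Big\{\rho_k^2,\ \frac{P_k^\delta H_k}{\beta_k^\delta(N+I)^\delta}\Big\}, \label{eq:avg2}
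\end{align}
where $h_k$ is independent of $(\rho_k,I)$. The claim follows by monotone convergence. The max-SIR coverage lies between the average-power coverage and $\tau^{-\delta}U$, so it has the same limit.
\end{proof}

\begin{lemma}[Low targets]\label{lem:low}
Consider a single tier in the Gamma model with $N=0$, and let $\beta\to0$. Under average-power association, $1-\pc=\Theta(\beta^\Delta)$. Under max-SIR association, $1-\pc=\Theta(\beta^{2\Delta+\delta})$ if $M>1$, whereas $1-\pc=O(\beta^n)$ for every $n$ if $M=1$.
\end{lemma}

The proof is given in Appendix~\ref{app:low}. For average-power association, asymptotics of this kind are known~\cite{Li,GH}.

\subsection{A Comparison Theorem for Arbitrary Gains}
Fix all BSs but one, and consider the set of positions of the remaining BS for which the user is in outage. Under max-SIR association this set is an annulus, and its area is a convex function of the pair $(H,G)$ of that BS. This observation leads to the following theorem, in which $z_+=\max\{z,0\}$.

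\begin{theorem}[Comparison of Poisson HetNets]\label{thm:comp}
Let $c>0$, and suppose that $N=0$ or $c\ge1$. Then $\pc\ge\pcp$ in each of the following cases.
\begin{itemize}
\item[(a)] The association is max-SIR, $\E G_j\le c\,\E G_j'$ for $j\notin\B$, and for all $k\in\B$ and $t>0$,
\begin{align}
\E H_k\ge c\,\E H_k',\qquad \E(tG_k-H_k)_+\le c\,\E(tG_k'-H_k')_+. \label{eq:hyp}
\end{align}
\item[(b)] The association is average-power, $cH_k'\le_{\rm icv}H_k$ for $k\in\B$, and $G_j\le_{\rm icx}cG_j'$ for $j\in\K$.
\end{itemize}
\end{theorem}

The main step is the following lemma. Note that its two measures need not have the same mass.

\begin{lemma}\label{lem:comp}
Let $\mu,\mu'$ be nonzero finite measures on $[0,\infty)$ with finite first moments. If
\begin{align}
\int u\,\dd\mu\ge\int u\,\dd\mu'\qquad\text{and}\qquad\int(t-u)_+\,\dd\mu\le\int(t-u)_+\,\dd\mu'\quad\text{for all }t>0, \label{eq:order}
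\end{align}
then $p(\mu,N_0)\ge p(\mu',N_0)$ for every $N_0\ge0$.
\end{lemma}
\begin{proof}
Fix $N>N_0$ and $L>0$. For a finite configuration $\Pi$ of pairs, let $F(\Pi)=1$ if \eqref{eq:cov} holds for one of its points, and $F(\Pi)=0$ otherwise. For $0\le\theta\le1$, let $\Pi_\theta$ be a PPP on $(0,L)\times[0,\infty)$ with intensity $\dd r\,(\theta\mu+(1-\theta)\mu')(\dd u)$. Since these intensities are finite and $F$ is bounded, the perturbation formula for Poisson processes~\cite[Ch.~19]{LP} gives
\begin{align}
\frac{\dd}{\dd\theta}\E F(\Pi_\theta)=\E\int\psi_{\Pi_\theta}(u)\,(\mu-\mu')(\dd u),\qquad
\psi_\Pi(u)=\int_0^L\big[F(\Pi\cup\{(r,u)\})-F(\Pi)\big]\,\dd r. \label{eq:russo}
\end{align}
Fix $\Pi$ and put $W=(N+\sum_jr_j^{-1/\delta})^{-\delta}\le N^{-\delta}$. The added point exceeds its target exactly when $r<uW$. There are two cases.

Suppose $F(\Pi)=1$. Let $D>0$ be the largest difference between the left and right sides of \eqref{eq:cov} over the points of $\Pi$. After $(r,u)$ is added, some old point still exceeds its target exactly when $r>D^{-\delta}$. Coverage is therefore lost exactly when $uW\le r\le D^{-\delta}$. Hence
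\begin{align}
\psi_\Pi(u)=-W(t-u)_+,\qquad t=\min\{D^{-\delta},L\}/W,
\end{align}
and $\int\psi_\Pi\,\dd(\mu-\mu')\ge0$ by the second condition in \eqref{eq:order}.

Suppose $F(\Pi)=0$. An extra interferer cannot help any old point, so $\psi_\Pi(u)=\min\{uW,L\}=uW-(uW-L)_+$. By the first condition in \eqref{eq:order},
\begin{align}
\int\psi_\Pi\,\dd(\mu-\mu')\ge-\epsilon_L,\qquad \epsilon_L=\int(uN^{-\delta}-L)_+\,\dd\mu .
\end{align}
Integrating \eqref{eq:russo} over $\theta$ gives $\E F(\Pi_1)\ge\E F(\Pi_0)-\epsilon_L$, and $\epsilon_L\to0$ as $L\to\infty$.

To remove the truncation, regard $\Pi_0$ and $\Pi_1$ as the restrictions of the full processes to $r<L$. A point that satisfies \eqref{eq:cov} in the full process also does so in the restriction once $L>r_i$. Thus $\liminf_L\E F(\Pi_0)\ge p(\mu',N)$. In the other direction, if the restriction is covered at noise $N$ and $\sum_{r_j\ge L}r_j^{-1/\delta}\le N-N_0$, then the full process is covered at noise $N_0$. This tail sum tends to zero almost surely, so $\limsup_L\E F(\Pi_1)\le p(\mu,N_0)$. We conclude that $p(\mu',N)\le p(\mu,N_0)$. Finally, $p(\mu',N)\uparrow p(\mu',N_0)$ as $N\downarrow N_0$, because the inequality in \eqref{eq:cov} is strict.
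\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Multiplying all primed gains by $c^{1/\delta}$ amounts to dividing the noise by $c^{1/\delta}$, which under our assumption does not decrease $\pcp$. We may therefore take $c=1$.

(a) By \eqref{eq:mu}, $\int u\,\dd\mu=\sum_kw_k\beta_k^{-\delta}\E H_k$ and $\int(t-u)_+\dd\mu=\sum_kw_k\E(tG_k-\beta_k^{-\delta}H_k)_+$. Hence \eqref{eq:order} holds term by term, and Lemma~\ref{lem:comp} applies.

(b) Only the marginal laws of the gains enter \eqref{eq:avg1}, so we may change the serving and the interfering gains separately. The minimum in \eqref{eq:avg2} is nondecreasing and concave in $H_k$. Replacing $H_k'$ by $H_k$ therefore does not decrease coverage.

For the interfering gains, condition in \eqref{eq:avg1} on the event $\|x\|<\rho_k$, whose probability does not depend on the gains. Tier $j$ is then a PPP outside a disk of radius $\varrho_j$, where $\varrho_j=(b_j/b_k)^{1/\alpha}\|x\|$ for $j\in\B$ and $\varrho_j=0$ otherwise. The interfering powers form a PPP on $(0,\infty)$, and the mean number of them exceeding $z$ is
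\begin{align}
\Lambda(z)=\sum_{j\in\K}\pi\lambda_j\,\E\big((P_j/z)^\delta G_j-\varrho_j^2\big)_+\le\Lambda'(z).
\end{align}
Realize these powers as $\inf\{z>0:\Lambda(z)\le r_i\}$, and the primed ones likewise with the same unit rate PPP $\{r_i\}$. Then $I\le I'$, which completes the proof.
\end{proof}

\subsection{Coverage Probability Ordering}
We can now prove the main result. In view of Lemma~\ref{lem:low}, define the \emph{diversity index} of tier $k$ by $d_k=\Delta_k$, with the single exception that $d_k=\infty$ for a SISO tier under max-SIR association.

\begin{theorem}[Necessary and sufficient conditions]\label{thm:main}
Consider two $K$-tier HetNets in the Gamma model with $N=0$, under either association rule. Then $\pc\ge\pcp$ for all densities, powers and targets if and only if
\begin{align}
d_k&\ge d_k'\quad\text{for all }k\in\B, \label{eq:c1}\\
\min_{k\in\B}\frac{a(\Delta_k)}{a(\Delta_k')}&\ge\max_{j\in\K}\frac{a(\Psi_j)}{a(\Psi_j')}. \label{eq:c2}
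\end{align}
If these conditions hold and $\Delta_k\ge\Delta_k'$ for $k\in\B$, then $\pc\ge\pcp$ also for every $N>0$.
\end{theorem}

The extra condition in the last sentence is already contained in \eqref{eq:c1} unless some $d_k$ is infinite. The hypothesis of~\cite[Theorem~1 and Corollary~4]{DKA} is the special case of \eqref{eq:c2} in which the number $1$ lies between the two sides.

\begin{proof}
Write $s_k=a(\Delta_k)/a(\Delta_k')$ and $c_j=a(\Psi_j)/a(\Psi_j')$.

\emph{Necessity.} By Lemma~\ref{lem:high}, $U\ge U'$ for all parameters. Fix $k\in\B$ and let the other targets tend to infinity in \eqref{eq:U}. This gives
\begin{align}
s_k\ge\frac{\sum_iw_ia(\Psi_i)}{\sum_iw_ia(\Psi_i')},
\end{align}
and letting $w_j\to\infty$ gives $s_k\ge c_j$, which is \eqref{eq:c2}.

Next, fix $k\in\B$ and send the other densities to zero by dilating those tiers about the origin. Their interference decreases to zero almost surely, and under average-power association a tier $k$ BS is eventually selected. The probability that one of their BSs exceeds its target is at most their contribution to $U$, which tends to zero. So both coverage probabilities converge to those of tier $k$ alone, which must then be ordered at every target. Lemma~\ref{lem:low} gives \eqref{eq:c1}.

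\emph{Sufficiency.} We apply Theorem~\ref{thm:comp} with $c=\min_{k\in\B}s_k$, so that $c_j\le c\le s_k$ for $j\in\K$ and $k\in\B$. If $\Delta_k\ge\Delta_k'$ on $\B$, then $c\ge1$, which accounts for the statement about noise.

Under average-power association, \eqref{eq:c1} gives $c\ge1$. For $k\in\B$, the coupling \eqref{eq:bg} gives $\E[cH_k'\mid h_k]=(c/s_k)H_k\le H_k$, so $cH_k'\le_{\rm icv}H_k$ by Jensen's inequality. If $\Psi_j>\Psi_j'$, it gives $\E[cG_j'\mid g_j]=(c/c_j)G_j\ge G_j$, so $G_j\le_{\rm icx}cG_j'$. If $\Psi_j\le\Psi_j'$, we can couple the gains so that $G_j\le G_j'\le cG_j'$. Part (b) applies.

Under max-SIR association, the conditions on $\E G_j$ and $\E H_k$ in part (a) hold by the choice of $c$. It remains to check the second inequality in \eqref{eq:hyp} for a tier $k\in\B$. If the unprimed tier is SISO, then $H=G$ and
\begin{align}
\E(tG-H)_+=(t\,\E G-\E H)_+\le c\,(t\,\E G'-\E H')_+\le c\,\E(tG'-H')_+ .
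\end{align}
Otherwise, \eqref{eq:c1} shows that neither tier is SISO and that $\Delta\ge\Delta'$. If $\Psi>\Psi'$, apply \eqref{eq:bg} independently to the two gains. Jensen's inequality given $(h,g)$ yields
\begin{align}
c\,\E(tG'-H')_+\ge\E\Big(t\frac{c}{c_k}G-\frac{c}{s_k}H\Big)_+\ge\E(tG-H)_+ .
\end{align}
If $\Psi\le\Psi'$, absorb the factor $g^\delta$ into the Gamma density. With independent numerators and denominators,
\begin{align}
\E(tG-H)_+=a(\Psi)\,\E\Big(t-\frac{\xi_\Delta^\delta}{\xi_{\Psi+\delta}^\delta}\Big)_+
\le a(\Psi)\,\E\Big(t-\frac{\xi_{\Delta'}^\delta}{\xi_{\Psi'+\delta}^\delta}\Big)_+=c_k\,\E(tG'-H')_+,
\end{align}
because $\xi_n$ is stochastically increasing in $n$. Since $c_k\le c$, part (a) applies.
\end{proof}

\begin{cor}[Same technique in all tiers]\label{cor:same}
Suppose that all tiers use $(\Delta,\Psi)$ in one network and $(\Delta',\Psi')$ in the other, and that $M,M'>1$. Under either association rule, the first network has at least the coverage of the second for all parameters if and only if $\Delta\ge\Delta'$ and $a(\Delta)/a(\Psi)\ge a(\Delta')/a(\Psi')$.
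\end{cor}

\begin{cor}[SISO vs.\ SDMA]
Under max-SIR association, a SISO network has at least the coverage of an $(M,\Psi)$ network for all parameters if and only if $\Psi\ge(M+1)/2$.
\end{cor}

Indeed, \eqref{eq:c1} is then automatic and \eqref{eq:c2} reads $\Delta\le\Psi$. The case $\Psi=M$ appears in~\cite[Corollary~3]{DKA}.

\begin{remark}[SU-BF vs.\ SISO]
The same corollary of~\cite{DKA} ranks SU-BF above SISO. By Lemma~\ref{lem:low}, this fails at very low targets under max-SIR association in the Gamma model. The failure comes from taking $h$ and $g$ to be independent for SU-BF but equal for SISO. The ranking is correct in the exact ZF model, by Theorem~\ref{thm:zf} below.
\end{remark}

The Poisson assumption cannot be dropped from Theorem~\ref{thm:main}. The next result, proved in Appendix~\ref{app:stat}, gives the criterion for general locations.

\begin{prop}[Arbitrary stationary locations]\label{prop:stat}
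Consider two HetNets without SISO tiers in the Gamma model, under max-SIR association. Then $\pc\ge\pcp$ for all jointly stationary location processes, powers and targets if and only if $\Delta_k\ge\Delta_k'$ for $k\in\B$ and $\Psi_j\le\Psi_j'$ for $j\in\K$.
\end{prop}

\subsection{Ordering without the Gamma Approximation}
In the exact ZF model, the law of $g$ depends on $M$ as well as on $\Psi$, and it is not available in a simple form. We verify the hypotheses of Theorem~\ref{thm:comp} by a geometric coupling instead.

\begin{theorem}[Ordering for exact ZF]\label{thm:zf}
In the exact ZF model, suppose that $\Delta_k=\Delta$, $\Delta_k'=\Delta'$ and $\Psi_k\le\Psi_k'$ for all $k\in\K$, where $\Delta\ge\Delta'$. Then $\pc\ge\pcp$ under either association rule, for all densities, powers, targets and $N\ge0$.
\end{theorem}
\begin{proof}
We first change $\Psi$ with $\Delta$ fixed. Start from a BS with $M+1$ antennas and $\Psi+1$ users, and project $\bv_0,\dots,\bv_\Psi$ onto the orthogonal complement of $\bv_{\Psi+1}$. The projections are i.i.d.\ standard Gaussian vectors in a space of dimension $M$, and their ZF beams are $\bw_1,\dots,\bw_\Psi$. The gain $h$ is unchanged and $g$ loses its last term, so no SINR decreases. It therefore suffices to treat the case $\Psi_k=\Psi_k'$.

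Fix a tier and put $c=a(\Delta)/a(\Delta')\ge1$. Let $\bT$ consist of the first $M'=\Delta'+\Psi-1$ rows of an independent Haar distributed $M\times M$ unitary matrix. The vectors $\bv_i'=\bT\bv_i$ are i.i.d.\ $\mathcal{CN}(0,\mathbf I_{M'})$, and we compute $(h',g')$ from them. Let $\E_{\bT}$ denote expectation over $\bT$ alone. We claim that
\begin{align}
c\,\E_{\bT}H'=H,\qquad c\,\E_{\bT}G'\ge G. \label{eq:mart}
\end{align}
By Jensen's inequality, \eqref{eq:mart} implies the hypotheses of both parts of Theorem~\ref{thm:comp}, with the same $c$ in every tier.

For any fixed vector $\mathbf y$ and subspace $\mathcal L$ of dimension $\Psi-1$, we have
\begin{align}
c\,\E_{\bT}\dist(\bT\mathbf y,\bT\mathcal L)^{2\delta}=\dist(\mathbf y,\mathcal L)^{2\delta}. \label{eq:dist}
\end{align}
To see this, note that neither distance changes when $\mathbf y$ is replaced by its component orthogonal to $\mathcal L$. By homogeneity and unitary invariance, the two sides are then proportional, with a constant that does not depend on $(\mathbf y,\mathcal L)$. Averaging over $\mathbf y=\bv_0$ and $\mathcal L=\spn(\bv_2,\dots,\bv_\Psi)$ turns the two sides into $c\,a(\Delta')$ and $a(\Delta)$, so the constant is $1$. This proves \eqref{eq:dist} and the first part of \eqref{eq:mart}.

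For the second part, write $\bv_0=\sum_{i=1}^\Psi\zeta_i\bv_i+\mathbf e$, with $\mathbf e$ orthogonal to $\mathcal V=\spn(\bv_1,\dots,\bv_\Psi)$. Choose the phases of the beams so that $\sigma_i=\bw_i^*\bv_i$ and $\sigma_i'=(\bw_i')^*\bv_i'$ are positive. Then $\sigma_i$ is the distance from $\bv_i$ to the span of the other scheduled channels, and likewise for $\sigma_i'$. The powers received from the $i$th beams are
\begin{align}
q_i=|\bw_i^*\bv_0|^2=|\zeta_i\sigma_i|^2,\qquad q_i'=|(\bw_i')^*\bv_0'|^2=\big|\zeta_i\sigma_i'+(\bw_i')^*\bT\mathbf e\big|^2 .
\end{align}
Multiply $\bT$ on the right by the unitary map that is the identity on $\mathcal V$ and $e^{\ii\theta}$ on $\mathcal V^\perp$. This preserves the law of $\bT$, leaves $\bw_i'$ and $\sigma_i'$ unchanged, and multiplies $\bT\mathbf e$ by $e^{\ii\theta}$. The function $z\mapsto|z|^{2\delta}$ is subharmonic on $\mathbb C$, so its average over a circle is at least its value at the center. Averaging over $\theta$ and using \eqref{eq:dist}, we obtain
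\begin{align}
\E_{\bT}(q_i')^\delta\ge|\zeta_i|^{2\delta}\,\E_{\bT}(\sigma_i')^{2\delta}=q_i^\delta/c .
\end{align}
Almost surely all $q_i$ are positive, and concavity gives $(g'/g)^\delta\ge\sum_i(q_i/g)(q_i'/q_i)^\delta$. Applying $\E_{\bT}$ completes the proof of \eqref{eq:mart}.
\end{proof}

\begin{remark}[The common value of $\Delta$ cannot be dropped]
For $\Psi=2$, the gain $g$ is distributed as $(1+\kappa)X_1+(1-\kappa)X_2$. Here $X_1,X_2$ are unit exponentials, $\kappa^2=|\bw_1^*\bw_2|^2\sim\mathrm{Beta}(1,M-1)$, and all three are independent. The function $\E[G\mid\kappa]$ is even and strictly concave in $\kappa$, hence strictly decreasing on $[0,1]$. So $\E G$ strictly increases with $M$. By \eqref{eq:U} and Lemma~\ref{lem:high}, adding antennas to a closed access tier with $\Psi=2$ lowers coverage at high targets. The Gamma model misses this effect.
\end{remark}

\subsection{Ordering Result for Rate per User}
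Suppose, as in~\cite{DKA}, that a tier $k$ user receives resources $\mathcal O_k$, equal in the two networks, and requires rate $T_k$. Rate coverage is defined by replacing the event $\sinr(x)>\beta_k$ with $\mathcal O_k\log_2(1+\sinr(x))>T_k$. It therefore equals $\pc$ at the targets $\beta_k=2^{T_k/\mathcal O_k}-1$, which range over all positive values.

\begin{cor}[Rate coverage]
Theorems~\ref{thm:comp}--\ref{thm:zf} and Proposition~\ref{prop:stat}, including the necessity statements, hold for rate coverage.
\end{cor}

\section{Coverage Probability and ASE Performance}\label{sec:cov}
We now turn from comparing coverage probabilities to evaluating them. Throughout this section the association is max-SIR and $N=0$.

\subsection{Exact Coverage Probability}
The union bound is loose when several BSs exceed their targets at once. This overcounting can be avoided by ranking the BSs so that only the first needs to be examined.

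\begin{theorem}[Exact coverage]\label{thm:exact}
For arbitrary gains, put $S_k=g_k+h_k/\beta_k$. For all targets, in open or closed access,
\begin{align}
\pc=\frac2\pi\int_0^\infty\frac{\sin\omega}{\omega}\,\mathrm{Re}\,\varphi(\omega)\,\dd\omega,\qquad
\varphi(\omega)=\frac{\sum_{k\in\K}w_k\,\E\big[S_k^\delta\,e^{\ii\omega g_k/S_k}\big]}{\sum_{k\in\K}w_k\,\E\big[S_k^\delta\,{}_1F_1(-\delta;1-\delta;\ii\omega g_k/S_k)\big]}, \label{eq:exact}
\end{align}
and the integral converges absolutely.
\end{theorem}
\begin{proof}
A BS $x\in\Phi_k$ exceeds its target if and only if $P_kS_x\|x\|^{-\alpha}>I$, where $S_x=g_x+h_x/\beta_k$ and $I$ includes the contribution of $x$. As in Lemma~\ref{lem:rep}, the values $(P_kS_x\|x\|^{-\alpha})^{-\delta}$ form a homogeneous PPP on $(0,\infty)$. Rescale it to unit rate and call its points $r_1<r_2<\cdots$. The ratios $g_x/S_x$ become i.i.d.\ marks $V_i\in(0,1]$, with $\E\phi(V)$ proportional to $\sum_kw_k\E[S_k^\delta\phi(g_k/S_k)]$. The user is covered if and only if the first point exceeds its target, that is, if
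\begin{align}
\Sigma=V_1+\sum_{j\ge2}V_j(r_1/r_j)^{1/\delta}<1 .
\end{align}
Given $r_1$, the sum over $j\ge2$ has characteristic function $e^{-r_1\chi(\omega)}$, where $\chi(\omega)=\E\int_1^\infty(1-e^{\ii\omega Vy^{-1/\delta}})\,\dd y$. Since $r_1$ is a unit exponential, $\E e^{\ii\omega\Sigma}=\E e^{\ii\omega V}/(1+\chi(\omega))$. Termwise integration gives
\begin{align}
1+\int_1^\infty\big(1-e^{zy^{-1/\delta}}\big)\,\dd y=\sum_{n\ge0}\frac{\delta}{\delta-n}\frac{z^n}{n!}={}_1F_1(-\delta;1-\delta;z),
\end{align}
so $\E e^{\ii\omega\Sigma}=\varphi(\omega)$. For $\omega\ge1$, a change of variables gives $\mathrm{Re}\,\chi(\omega)\ge\omega^\delta\,\mathrm{Re}\,\chi(1)>0$. Hence $\varphi(\omega)=O(\omega^{-\delta})$, the integral converges absolutely, and $\Sigma$ has no atoms. L\'evy's inversion formula for $\P(-1<\Sigma<1)$ is \eqref{eq:exact}.
\end{proof}

In the Gamma model with $M>1$, we have $(g,h)=\xi_{M+1}(B,1-B)$ with an independent $B\sim\mathrm{Beta}(\Psi,\Delta)$. Each expectation in \eqref{eq:exact} is then a single integral over $[0,1]$, whatever the number of antennas.

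\subsection{Optimal Bounds and Tightness of the Union Bound}
We next determine how much the closed form quantity $U=\bar u\sinc\delta$ says about coverage. With $r_1$ and $I_0$ taken from the same unit rate PPP, define
\begin{align}
f(x)=\E\min\{r_1,\,xI_0^{-\delta}\}.
\end{align}
By Lemma~\ref{lem:rep}, a SISO tier has the same max-SIR coverage as a tier with $h=g=1$, for which the two association rules agree. So \eqref{eq:avg2} shows that $f(x)$ is the SISO coverage probability at target $x^{-1/\delta}$, for which explicit expressions are given in~\cite{BK}.

The function $f$ is concave with $f(0)=0$, and the variable $r_1I_0^\delta$ has support $[1,\infty)$. It follows that $f$ is strictly increasing, that $f(x)=x\sinc\delta$ for $x\le1$, and that $f(x)<\min\{1,x\sinc\delta\}$ for $x>1$. Let $E_\delta(z)=\sum_{n\ge0}z^n/\Gamma(1+n\delta)$ be the Mittag-Leffler function.

\begin{theorem}[Optimal two-sided bounds]\label{thm:bounds}
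For arbitrary gains and targets, in open or closed access,
\begin{align}
1-E_\delta\Big(-\frac{\bar u}{\Gamma(1-\delta)}\Big)\le\pc\le f(\bar u). \label{eq:bounds}
\end{align}
For every $\bar u>0$, these are the infimum and the maximum of $\pc$ over all HetNets with that value of $\bar u$. In particular, $U/(1+U)\le\pc\le U$.
\end{theorem}
\begin{proof}
Let $\nu$ be $\mu$ normalized to a probability measure, so that $\pc=p(\nu,0)$ and $\nu$ has mean $\bar u$. By Jensen's inequality, the point mass at $\bar u$ dominates $\nu$ in the sense of \eqref{eq:order}. This point mass describes a SISO tier with target $\bar u^{-1/\delta}$. Lemma~\ref{lem:comp} gives the upper bound, and that tier attains it.

For $0<\epsilon<1$, let $\nu_\epsilon$ be the law of a variable that equals $0$ with probability $1-\epsilon$, and otherwise equals $u/\epsilon$ with $u\sim\nu$. It describes the HetNet obtained by multiplying the densities by $\epsilon$ and the targets by $\epsilon^{1/\delta}$, and adding a closed access tier. Its mean is $\bar u$, and $(t-u)_+\le(1-\epsilon)t+\epsilon(t-u/\epsilon)_+$. Hence $\pc\ge p(\nu_\epsilon,0)$ by Lemma~\ref{lem:comp}.

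Let $\{(r_i,u_i)\}$ have intensity $\dd r\,\nu(\dd u)$. We realize the $\nu_\epsilon$ process as the points $(r_i/\epsilon,u_i/\epsilon)$, together with independent points of mark zero whose total power is $(1-\epsilon)^{1/\delta}\tilde I_0$, where $\tilde I_0$ is a copy of $I_0$. The left sides of \eqref{eq:cov} do not depend on $\epsilon$. For the points of the first kind, the right sides converge uniformly to $\tilde I_0$ as $\epsilon\to0$. Since $\P(\max_iu_i/r_i\le y)=e^{-\bar u/y}$, we obtain from \eqref{eq:mom} that
\begin{align}
\lim_{\epsilon\to0}p(\nu_\epsilon,0)=1-\E\exp(-\bar uI_0^{-\delta})=1-E_\delta\big(-\bar u/\Gamma(1-\delta)\big).
\end{align}
This proves the lower bound and its optimality.

Finally, Simon~\cite[Theorem~C]{Simon} proved that if $\E e^{-sZ}=e^{-s^\delta}$, then $\E\phi(\Gamma(1+\delta)Z^{-\delta})\le\E\phi(\xi_1)$ for every convex $\phi$. Taking $Z=I_0/\Gamma(1-\delta)^{1/\delta}$ and $\phi(y)=e^{-Uy}$ gives $\E\exp(-\bar uI_0^{-\delta})\le1/(1+U)$.
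\end{proof}

\subsection{Area Spectral Efficiency}
Consider an open access network in which all tiers have the same $M$, $\Psi$ and target $\beta$. Its ASE, as defined in~\cite{DKA}, is $\eta=\Psi\,\pc\log_2(1+\beta)\sum_k\lambda_k$. The SISO network with the same number of antennas per unit area has densities $M\lambda_k$, and its ASE is $\eta_S=Mf(\beta^{-\delta})\log_2(1+\beta)\sum_k\lambda_k$.

\begin{theorem}[Spreading the antennas]\label{thm:ase}
In both the Gamma and the exact ZF models, $\eta<\eta_S$ for all $M\ge2$, $1\le\Psi\le M$, $\beta>0$ and $\alpha>2$.
\end{theorem}
\begin{proof}
Put $\gamma=\E H/\E G$. By Theorem~\ref{thm:bounds}, $\pc\le f(\gamma\beta^{-\delta})$. In both models $g$ is a sum of $\Psi$ unit exponentials, so concavity gives $\E G\ge\Psi^\delta a(1)$. Hence $\gamma\le a(\Delta)/(a(1)\Psi^\delta)$.

If $\Delta=1$, then $\Psi=M\ge2$ and $\gamma<1$. The claim follows because $f$ is strictly increasing.

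If $\Delta\ge2$, then $\Psi<M$. The concavity and monotonicity of $f$ give $\pc\le\max\{1,\gamma\}f(\beta^{-\delta})$, so it suffices to show that $\Psi\gamma<M$. For $\Psi=1$, we have $\gamma\le\prod_{n=1}^{M-1}(1+\delta/n)<M$. For $\Psi\ge2$, we use $a(\Delta)\le\Delta^\delta$ and three elementary bounds on $a(1)=\Gamma(1+\delta)$. It exceeds $0.88$, it equals $\delta\Gamma(\delta)\ge\delta$, and it is at least $1+\Gamma'(1)\delta\ge1-\delta$ by convexity. The arithmetic-geometric mean inequality then gives
\begin{align}
\Psi\gamma\le\frac{\Psi^{1-\delta}\Delta^\delta}{a(1)}\le\frac{2+(1-\delta)(\Psi-2)+\delta(\Delta-2)}{a(1)}<3+(\Psi-2)+(\Delta-2)=M,
\end{align}
as required.
\end{proof}

\section{Numerical Results}
We evaluate the formulas above in the Gamma model for $\alpha=4$, where $a(n)/a(1)=\prod_{i=1}^{n-1}(1+\frac1{2i})$. Suppose that a network using SU-BF with $M'$ antennas is to serve $\Psi$ users per resource block without losing coverage at any target. Table~\ref{tab:ant} lists the smallest number of antennas that achieves this, as given by Corollary~\ref{cor:same}. For example, ten antennas serving two users are at least as good at every target as four antennas serving one, whereas nine antennas are not. None of these comparisons follows from the condition of~\cite{DKA}.

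\begin{table}[h]
\centering
\caption{Fewest antennas that serve $\Psi$ users with no loss of coverage relative to SU-BF ($\alpha=4$)}
\label{tab:ant}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\Psi=2$ & $\Psi=3$ & $\Psi=4$\\ \hline
$M'=2$ & 6 & 9 & 12\\ \hline
$M'=4$ & 10 & 16 & 22\\ \hline
$M'=8$ & 19 & 30 & 41\\ \hline
\end{tabular}
\end{table}

For $\alpha=4$, the lower bound in \eqref{eq:bounds} equals $1-e^{\bar u^2/\pi}\mathrm{erfc}(\bar u/\sqrt\pi)$. Four-antenna SU-BF at a target of $0$~dB has $\bar u=35/16$, so the union bound $U\approx1.39$ gives no information. Theorem~\ref{thm:bounds} places the coverage probability between $0.62$ and the SISO coverage at a target of about $-6.8$~dB.

\section{Conclusions}
In the Gamma model of a Poisson multi-antenna HetNet, the ordering of coverage at all targets is decided by the two extreme regimes. Low targets impose a condition on diversity, high targets impose a condition on fractional moments, and together these conditions are sufficient. For arbitrary stationary locations, no gain in diversity compensates for serving more users. The comparison theorem behind the Poisson criterion also gives an ordering for true ZF beams, optimal bounds on coverage, and the ASE advantage of spreading the antennas.

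One question remains open for true ZF beams. Theorem~\ref{thm:zf} does not cover the case in which $\Delta$ and $\Psi$ both increase. We do not know whether the criterion of Corollary~\ref{cor:same}, with $a(\Psi)$ replaced by the true moment $\E G$, remains sufficient there.

\appendices
\section{Proof of Lemma~\ref{lem:low}}\label{app:low}
Let $r_1<r_2<\cdots$ be a unit rate PPP, and let $X_j$ be i.i.d.\ nonnegative marks with finite moments of all orders. Given $r_m$, the $n$th cumulant of $\sum_{j>m}X_j(r_m/r_j)^{1/\delta}$ is $r_m\E X_1^n/(n/\delta-1)$. Its conditional moments are therefore polynomials in $r_m$, and all its moments are finite.

Under average-power association, $1-\pc=\P(h\le\beta Y)$ with $Y=\sum_{j\ge2}g_j(r_1/r_j)^{1/\delta}$. We have $\P(h\le x)\le x^\Delta/\Delta!$, and the ratio of the two sides tends to $1$ as $x\to0$. Dominated convergence gives $(1-\pc)/\beta^\Delta\to\E Y^\Delta/\Delta!$, which is positive and finite.

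For max-SIR association, put $J_i=r_i^{-1/\delta}$ and $Q=\sum_{j\ge2}J_j/J_2\ge1$. All moments of $Q$ are finite. By Lemma~\ref{lem:rep}, the outage event can be written as
\begin{align}
R_i\le x_i:=\beta\sum_{j\ne i}J_j/J_i\quad\text{for all }i,
\end{align}
where the marks $R_i=\beta u_i^{1/\delta}$ are i.i.d.\ and independent of the points. For SISO, $R_i=1$, so outage implies $Q\ge1/\beta$. Markov's inequality then proves the claim. For $M>1$, the marks are distributed as $\xi_\Delta/\xi_{\Psi+\delta}$. Their distribution function $F_R(x)$ lies between two positive multiples of $\min\{1,x^\Delta\}$.

\emph{Upper bound.} We have $1-\pc\le\E[F_R(x_1)F_R(x_2)F_R(x_3)]$. Since $x_1=\beta QJ_2/J_1$ and $x_2\le\beta QJ_1/J_2$, the product of the first two factors is at most a constant times $(\beta Q)^{2\Delta}$. Moreover,
\begin{align}
x_3\le2\beta QJ_1/J_3=z\,(r_1/r_2)^{-1/\delta},\qquad z=2\beta Q(r_3/r_2)^{1/\delta}.
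\end{align}
The ratio $r_1/r_2$ is uniform on $(0,1)$ and independent of $(r_j)_{j\ge2}$, and $\int_0^1\min\{1,zv^{-1/\delta}\}\,\dd v\le z^\delta/(1-\delta)$. Since $\Delta\ge1$, it follows that $1-\pc$ is at most a constant times
\begin{align}
\beta^{2\Delta+\delta}\,\E\big[Q^{2\Delta+\delta}\,r_3/r_2\big].
\end{align}
As $r_2/r_3\sim\mathrm{Beta}(2,1)$, we have $\E(r_3/r_2)^{3/2}<\infty$. The expectation above is then finite by H\"older's inequality.

\emph{Lower bound.} Since $\E R_1^\delta<\infty$, we have $\sup_jR_jJ_j<\infty$ almost surely. Choose $C$ such that the event
\begin{align}
\sum_{r_j>1}J_j\ge1/C,\qquad\sup_{r_j>1}R_jJ_j\le C
\end{align}
has positive probability. Let $\beta<C$ and $\epsilon=(\beta/C)^\delta$. Independently of this event, with probability $e^{-1}\epsilon/2$ the interval $(0,1]$ contains exactly one point and that point lies in $(\epsilon/2,\epsilon)$. On both events, $C/\beta<J_1<2^{1/\delta}C/\beta$, so no other point exceeds the target. The first point also fails if $R_1\le\beta^2/(2^{1/\delta}C^2)$, which has probability $\Theta(\beta^{2\Delta})$. The product of the three probabilities is $\Theta(\beta^{2\Delta+\delta})$.

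\section{Proof of Proposition~\ref{prop:stat}}\label{app:stat}
Sufficiency is the result of~\cite{DKA}. It follows by coupling the independent gains so that $h_x\ge h_x'$ at every open access BS and $g_x\le g_x'$ at every BS. The necessity of $\Delta_k\ge\Delta_k'$ follows from Theorem~\ref{thm:main}.

Suppose that $\Psi_j>\Psi_j'$. Take $k=j$ if $j\in\B$, and any $k\in\B$ otherwise. At each point $x$ of a unit density PPP, place a tier $k$ BS, and place a tier $j$ twin at $x+z$ for a fixed $z\in\R^2$. Use unit powers and target $\beta$, and leave the other tiers empty. As in the proof of Theorem~\ref{thm:main}, those tiers could instead be sufficiently sparse PPPs.

First let $z=0$. Every open access BS then shares its location with a tier $j$ interferer. The total interference $I$ is a multiple of $I_0$ in distribution. The union bound and the Mecke formula give
\begin{align}
\pc\le2\pi\,\E I^{-\delta}\;\E(h_k/\beta-g_j)_+^\delta\le\frac{2\pi\,\E I^{-\delta}}{\Psi_j!}\,\E(h_k/\beta)^{\Psi_j+\delta}=O(\beta^{-\Psi_j-\delta}),
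\end{align}
where $h_k$ and $g_j$ are independent.

In the primed network, let $\beta>1$. Choose $C$ such that the interference from outside the unit disk is at most $C$ with positive probability. Suppose in addition that the unit disk contains exactly one location, that this location is within distance $\beta^{-1/\alpha}$ of the origin, that its tier $k$ BS has $h'>1+C$, and that the twin has $g'\le1/\beta$. The SIR of that BS is then at least $\beta h'/(1+C)>\beta$. Hence $\pcp$ is at least a positive constant times $\beta^{-\Psi_j'-\delta}$.

For large $\beta$, the unprimed coverage at target $\beta/2$ is therefore strictly smaller than the primed coverage at target $2\beta$. With probability tending to one as $z\to0$, shifting the twins by $z$ changes every SIR by a factor between $1/2$ and $2$. So $\pc<\pcp$ at target $\beta$ for some $z\ne0$, in which case all BS locations are distinct.

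\begin{thebibliography}{99}
\bibitem{DKA} H.~S. Dhillon, M.~Kountouris, and J.~G. Andrews, ``Downlink MIMO HetNets: Modeling, ordering results and performance analysis,'' \emph{IEEE Trans. Wireless Commun.}, vol.~12, no.~10, 2013, arXiv:1301.5034.
\bibitem{Gupta} A.~K. Gupta, H.~S. Dhillon, S.~Vishwanath, and J.~G. Andrews, ``Downlink multi-antenna heterogeneous cellular network with load balancing,'' \emph{IEEE Trans. Commun.}, vol.~62, 2014, arXiv:1310.6795.
\bibitem{Li} C.~Li, J.~Zhang, J.~G. Andrews, and K.~B. Letaief, ``Success probability and area spectral efficiency in multiuser MIMO HetNets,'' \emph{IEEE Trans. Commun.}, vol.~64, 2016, arXiv:1506.05197.
\bibitem{Yu} X.~Yu, C.~Li, J.~Zhang, M.~Haenggi, and K.~B. Letaief, ``A unified framework for the tractable analysis of multi-antenna wireless networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~17, 2018, arXiv:1809.08365.
\bibitem{Khosh} M.~G. Khoshkholgh, K.~Navaie, K.~G. Shin, and V.~C.~M. Leung, ``Coverage analysis of multi-stream MIMO HetNets with MRC receivers,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~12, 2017.
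\bibitem{BY} B.~B{\l}aszczyszyn and D.~Yogeshwaran, ``Directionally convex ordering of random measures, shot noise fields, and some applications to wireless communications,'' \emph{Adv. Appl. Probab.}, vol.~41, 2009, arXiv:0806.3180.
\bibitem{LT} J.~Lee and C.~Tepedelenlioglu, ``Stochastic ordering of interferences in large-scale wireless networks,'' arXiv:1204.6341, 2012.
\bibitem{MS} N.~Miyoshi and T.~Shirai, ``Downlink coverage probability in a cellular network with Ginibre deployed base stations and Nakagami-$m$ fading channels,'' arXiv:1503.05377, 2015.
\bibitem{NK} V.~M. Nguyen and M.~Kountouris, ``Performance limits of network densification,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~35, 2017, arXiv:1611.07790.
\bibitem{BK} B.~B{\l}aszczyszyn and H.~P. Keeler, ``Studying the SINR process of the typical user in Poisson networks by using its factorial moment measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015, arXiv:1401.4005.
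\bibitem{Mad} P.~Madhusudhanan, J.~G. Restrepo, Y.~Liu, and T.~X. Brown, ``Analysis of downlink connectivity models in a heterogeneous cellular network via stochastic geometry,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, no.~6, 2016.
\bibitem{Darling} D.~A. Darling, ``The influence of the maximum term in the addition of independent random variables,'' \emph{Trans. Amer. Math. Soc.}, vol.~73, pp.~95--107, 1952.
\bibitem{GH} R.~K. Ganti and M.~Haenggi, ``Asymptotics and approximation of the SIR distribution in general cellular networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, 2016.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Simon} T.~Simon, ``Comparing Fr\'echet and positive stable laws,'' \emph{Electron. J. Probab.}, vol.~19, 2014, arXiv:1310.1888.
\end{thebibliography}

\end{document}
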